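# A characterization of the Hamiltonian density property, with applications to character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist proved the Hamiltonian and symplectic density properties for cubic surfaces of Markov type. We give a necessary and sufficient condition for the Hamiltonian density property on an arbitrary Stein symplectic manifold. We prove both density properties, with finitely many complete generators, for all relative $SL_2$-character varieties of surfaces, singular ones included, and for a family of $SL_n$-character varieties in every rank. On a Markov-type surface four generators suffice, and this is optimal in the smooth case.

## 1. Introduction

Let $X$ be a normal irreducible Stein space with a Poisson bracket given by a symplectic form $\omega$ on $X_{\rm reg}$. Write $\xi_f=\{f,\cdot\}$, and call $f$ *complete* if $\xi_f$ is $\mathbb C$-complete.

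The space $X$ has the *Hamiltonian density property* (HDP) if the complete Hamiltonian vector fields generate a dense Lie subalgebra of all holomorphic Hamiltonian vector fields. Equivalently, complete functions generate a dense Lie subalgebra of $\mathcal O(X)$. The *symplectic density property* (SDP) is defined in the same way with symplectic vector fields. In [A] the fields are also required to vanish on $X_{\rm sing}$. This is automatic for isolated singularities, and we do not impose it otherwise.

For subspaces $V,W$, we write $\{V,W\}$ for the linear span of the brackets.

### Known results

Andrist [A] proved HDP and SDP for the Markov-type surfaces. After rescaling, these are
$$M:\quad x^2+y^2+z^2+xyz=a_1x+a_2y+a_3z+a_4 .$$
He uses the infinitely many generators $x^k,y^k,z^k$.

HDP is also known for $\mathbb C^{2d}$ [F], closed coadjoint orbits [DW], Calogero–Moser spaces [AH1], and $(\mathbb C^*)^{2d}$, and it is preserved by products [AH2]. The most general result I know is due to Huang and Kutzschebauch [HK]: cotangent bundles of holomorphically flexible Stein manifolds have HDP and SDP.

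For character varieties, Daemi and Scaduto [DS] used multicurves to approximate Hamiltonian diffeomorphisms of compact $SU(2)$ moduli spaces. Irreducible loci in rank two are shown to be Oka in [ADGWX]. Bouaziz [Bo] proved that the Lie algebra of all vector fields on a smooth affine variety is finitely generated.

### New results

**Theorem A.** *A connected Stein symplectic manifold $(X,\omega)$ of dimension $2d>0$ has HDP if and only if the following two conditions hold.*

1. *The complete functions generate a dense subalgebra of the commutative algebra $\mathcal O(X)$.*
2. *For every nonzero $\gamma\in H_{2d}(X,\mathbb C)$ there is a complete $f$ with $\int_\gamma f\omega^d\ne0$.*

*If $(X,\omega)$ is affine algebraic, the complete regular functions $f$ generate $\mathbb C[X]$ as a Lie algebra if and only if they generate it as a Poisson algebra and the classes $[f\omega^d]$ span $H^{2d}(X,\mathbb C)$.*

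For example, on the cotangent bundles of [HK], condition (1) holds because functions on the base and symbols of complete fields are complete. Condition (2) is vacuous there.

**Theorem B.** *Let $\mathcal A$ be a complex Poisson algebra that is finitely generated as a commutative algebra. Then $\mathcal A$ is finitely generated as a Lie algebra if and only if $\dim\mathcal A/\{\mathcal A,\mathcal A\}<\infty$.*

**Theorem C.** *Let $X$ be one of the following varieties, with Goldman's bracket.*

* **(I)** *The $SL_2(\mathbb C)$-character variety of a compact oriented surface of genus $g$ with $m\ge0$ boundary components and arbitrary prescribed boundary traces. Here $d=3g-3+m\geq1$ and $\dim X=2d$.*
* **(II)** *The $(2n-2)$-dimensional character variety of the one-holed torus*
$$Z=\{(A,B)\in SL_n(\mathbb C)^2:\operatorname{rank}(AB-tBA)=1\}/\text{conjugation},$$
*where $n\ge2$ and $t\in\mathbb C^*$ is not a root of unity.*

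*Then $\mathbb C[X]$ is generated as a Lie algebra by finitely many complete functions, and every holomorphic symplectic vector field on $X$ is Hamiltonian. In particular, $X$ has HDP and SDP.*

The Markov-type surfaces are exactly the case $(g,m)=(0,4)$ of (I) [GT], with the bracket of [A] up to a constant. So Theorem C contains the two main theorems of [A]. The varieties (II) are the $SL_n$ trigonometric Ruijsenaars–Schneider phase spaces.

**Theorem D.** *On every Markov-type surface $M$, the four complete fields $\xi_x,\xi_y,\xi_z,x\xi_x$ generate the Lie algebra $\{\xi_f:f\in\mathbb C[M]\}$. If $M$ is smooth, no three holomorphic symplectic fields generate a dense Lie subalgebra of the symplectic fields.*

I do not know whether (1) implies (2) in Theorem A. Higher-rank character varieties other than (II) are not treated here.

### Standard facts

**(F1)** A polynomial $F(f_1,\dots,f_r)$ in Poisson-commuting complete functions is complete. Its time-$s$ flow is the composition of the flows of the $f_i$ for the times $s\,\partial_iF(f_1,\dots,f_r)$.

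**(F2)** The closed linear span of the complete functions is a Lie algebra. Indeed, $\{f,g\}=\lim_{s\to0}(g\circ\varphi_s-g)/s$, where $\varphi_s$ is the flow of $f$.

**(F3)** On a Stein symplectic manifold, $f\mapsto[f\omega^d]$ induces an isomorphism
$$\mathcal O(X)/\{\mathcal O(X),\mathcal O(X)\}\cong H^{2d}(X,\mathbb C).$$
The same holds for $\mathbb C[X]$ in the smooth affine case (cf. [Br]). Indeed, global forms compute cohomology, every $(2d-1)$-form is a finite sum of forms $a\,db\wedge\omega^{d-1}$, and the differential of such a form is a nonzero constant times $\{a,b\}\omega^d$.

## 2. Lie algebras that contain powers

The strategy of finding an ideal inside a Lie algebra and spreading it by homogeneity comes from [KK]. Products of vector fields are used for related purposes in [BF].

Let $L$ be a Lie subalgebra of a Poisson algebra $\mathcal A$. Call $f$ *admissible* if $\mathbb C[f]\subset L$.

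**Lemma 1.** *Let $f_0,\dots,f_r$ be admissible, with $r\ge1$. Put $c_i=\{f_{i-1},f_i\}$ and $\Delta=c_r\prod_{i=1}^r c_i^2$. Then*
$$\{f_r,\ \Delta\cdot\mathbb C[f_0,\dots,f_r]\}\subset L .$$

*Proof.* Let $E$ be the associative algebra of linear operators on $\mathcal A$ that preserve $L$. Regard elements of $\mathcal A$ as multiplication operators. If $f$ is admissible and $p$ is a polynomial, then $p(f)\xi_f=\xi_fp(f)$ lies in $E$.

Put $S_f=\{a\in\mathcal A:\xi_f\,a\,\xi_f\in E\}$. This linear space contains $\mathbb C[f]$.

Let $f,g$ be admissible, let $a\in S_f$, and put $Q=\xi_f\,a\,\xi_f$. Then
$$Qg^2-2gQg+g^2Q=[[Q,g],g]=2a\{f,g\}^2 .$$
Multiply on the left by $p(g)\xi_g$ and on the right by $\xi_g$. Each term on the left side becomes a product of three elements of $E$. Hence
$$S_f\cdot\{f,g\}^2\cdot\mathbb C[g]\subset S_g .$$
By induction, $\prod c_i^2\cdot\mathbb C[f_0,\dots,f_r]\subset S_{f_r}$. Apply the corresponding operators to $f_{r-1}\in L$. ∎

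**Lemma 2.**

(a) *For $a\in\mathcal A$, the elements $h$ with $\{a\mathcal A,h\}\subset L$ form a commutative subalgebra. Its intersection with $L$ is a Lie algebra.*

(b) *The set $J(L)=\{a:\{a\mathcal A,\mathcal A\}\subset L\}$ is an ideal, stable under $\xi_h$ for all $h\in L$.*

*Proof.* Part (a) follows from the Jacobi identity and
$$\{u,gh\}=\{ug,h\}+\{uh,g\}.\tag{1}$$
Part (b) follows from
$$\{\xi_h(a)b,c\}=\xi_h\{ab,c\}-\{a\,\xi_h(b),c\}-\{ab,\xi_h(c)\}.\qquad∎$$

Join $f$ and $g$ by an edge if $\{f,g\}\neq0$. Call a set *connected* if it has at least two elements and the resulting graph is connected.

**Proposition 3.** *Let $\mathcal A$ be a Poisson domain, finitely generated as a commutative algebra. Suppose a connected set $\mathcal F$ of admissible elements generates $\mathcal A$ as a Poisson algebra. Then $J(L)$ is a nonzero Poisson ideal.*

*Proof.* The elements $h$ with $\xi_hJ(L)\subset J(L)$ form a Poisson subalgebra, which contains $\mathcal F$. So $J(L)$ is a Poisson ideal.

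We may assume that $\mathcal F$ is finite. By the Leibniz rule, $\mathcal A$ is generated as a commutative algebra by finitely many elements
$$u_j=\xi_{h_1}\cdots\xi_{h_s}h_0,\qquad h_i\in\mathcal F,\quad s=s_j\ge0.$$

We work with $L[[\varepsilon]]\subset\mathcal A[[\varepsilon]]$. For $h\in L$, the Poisson automorphism $e^{\varepsilon\xi_h}$ preserves $L[[\varepsilon]]$, so it preserves admissibility. Therefore
$$U_j=(e^{\varepsilon\xi_{h_1}}-1)\cdots(e^{\varepsilon\xi_{h_s}}-1)h_0=\varepsilon^{s}\,(u_j+O(\varepsilon))$$
is a linear combination of admissible elements congruent to $h_0$ modulo $\varepsilon$.

Fix $f\in\mathcal F$. List these finitely many admissible elements, for all $j$. Insert elements of $\mathcal F$ so that the list reduces modulo $\varepsilon$ to a walk in the graph and ends with $f$. Lemma 1 gives an element $\Delta=\Delta_f+O(\varepsilon)$, with $\Delta_f\neq0$, such that
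$$\Big\{f,\ \Delta\prod U_j^{k_j}\Big\}\in L[[\varepsilon]]\qquad\text{for all }k_j\geq0.$$
The coefficient of $\varepsilon^{\sum s_jk_j}$ is $\{f,\Delta_f\prod u_j^{k_j}\}$. Hence $\{f,\Delta_f\mathcal A\}\subset L$.

By Lemma 2(a), the nonzero element $\prod_{f\in\mathcal F}\Delta_f$ lies in $J(L)$. ∎

## 3. Proof of Theorem A

Necessity follows from (F2) and (F3).

For sufficiency, we first show that the set of nonconstant complete functions, holomorphic or regular as appropriate, is connected. Each such $f$ has a neighbour, since otherwise the generation hypothesis gives $\xi_f=0$. Suppose $f$ and $g$ lie in different components, with neighbours $f'$ and $g'$. Then $f+g$ is complete by (F1) and adjacent to both $f'$ and $g'$, a contradiction.

**The algebraic case.** Let $L$ be the Lie algebra generated by the complete regular functions. The coordinate ring of a connected smooth symplectic variety has no nonzero proper Poisson ideal. So Proposition 3 gives $1\in J(L)$, that is, $\{\mathbb C[X],\mathbb C[X]\}\subset L$. Now (F3) gives $L=\mathbb C[X]$.

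**The Stein case.** Let $S$ be the closed span of the complete functions. We first prove
$$\{\mathcal O(X),\mathcal O(X)\}\subset S.\tag{2}$$

Let $K\subset X$ be compact. Choose a proper embedding $h:X\to\mathbb C^N$ and $r$ with $K\subset\{|h|<r\}$. By condition (1), we can approximate $h$ by a map $h'$ whose components are polynomials in a finite connected set $\mathcal F$ of complete functions. Choose $h'$ so close to $h$ that, on $\{|h|\le r+2\}$, it is an injective immersion and $|h-h'|<1$.

The open set
$$\Omega=\{|h|<r+2,\ |h'|<r+1\}$$
contains $K$, and $h'$ embeds it properly in the ball of radius $r+1$. So $\Omega$ is Stein, and $\mathbb C[\mathcal F]$ is dense in $\mathcal O(\Omega)$ by Cartan's extension theorem.

Let $L$ be the closure of $S|_\Omega$ in $\mathcal O(\Omega)$. It is a Lie algebra. For each $f\in\mathcal F$, apply Lemma 1 to a walk that visits all of $\mathcal F$ and ends at $f$. By density, this gives a nonzero $\Delta_f\in\mathcal O(X)$ with $\{f,\Delta_f\mathcal O(\Omega)\}\subset L$. Lemma 2(a) and density then give $\Delta=\prod\Delta_f\in J(L)$.

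The ideal $J(L)$ is closed. It is stable under the fields $\xi_f$, $f\in\mathcal F$, which span every tangent space of $\Omega$. At a common zero of $J(L)$, the function $\Delta$ would therefore vanish to infinite order. This is impossible because $X$ is connected.

By Cartan's theorem, a closed ideal without common zeros on a Stein manifold is the unit ideal. So $\{\mathcal O(\Omega),\mathcal O(\Omega)\}\subset L$. Since $K$ was arbitrary, (2) follows.

Choose a basis $(\gamma_i)_{i\in I}$ of $H_{2d}(X,\mathbb C)$; it is at most countable. By (F3), the map $f\mapsto(\int_{\gamma_i}f\omega^d)_i$ is a continuous surjection of Fréchet spaces $\mathcal O(X)\to\mathbb C^I$ with kernel $\{\mathcal O(X),\mathcal O(X)\}$.

By (2) and the open mapping theorem, a continuous functional vanishing on $S$ factors continuously through $\mathbb C^I$. It therefore has the form $f\mapsto\int_\gamma f\omega^d$, and condition (2) forces $\gamma=0$. Hahn–Banach gives $S=\mathcal O(X)$. ∎

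## 4. Proof of Theorem B

Lie generators span $\mathcal A/\{\mathcal A,\mathcal A\}$, which proves necessity. Assume now that this quotient is finite-dimensional.

Let $x_1,\dots,x_N$ generate the commutative algebra $\mathcal A$, and let $\mathcal A_k$ be the span of the monomials of degree at most $k$. Let $\Omega^1$ be the module of Kähler differentials, and put $\Omega_k=\sum_i\mathcal A_k\,dx_i$. By (1), there is a well-defined linear map
$$\delta:\Omega^1\to\mathcal A,\qquad\delta(a\,db)=\{a,b\}.$$
This is the Koszul–Brylinski differential [Br], and its image is $\{\mathcal A,\mathcal A\}$.

Put $\beta_i(u,v)=\{u,x_i\}\,dv+\{v,x_i\}\,du$. The Leibniz rule gives
$$\delta(a\beta_i(u,v))=\{\{au,x_i\},v\}+\{\{av,x_i\},u\}-\{\{a,x_i\},uv\},\tag{3}$$
$$pq\,\beta_i(u,v)=\beta_i(pu,qv)-u\beta_i(p,qv)-v\beta_i(pu,q)+uv\beta_i(p,q).\tag{4}$$
Let $W_k=\sum_{i,j,l}\mathcal A_k\,\beta_i(x_j,x_l)$ and $W=\bigcup_k W_k$.

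**The submodule $W$ has finite codimension.** For $c=\{x_j,x_i\}$ we have
$$\beta_i(x_j,x_j)=2c\,dx_j,\qquad\beta_i(x_j,x_l)=c\,dx_l+\{x_l,x_i\}\,dx_j.$$
Hence $c^2\Omega^1\subset W$. The ideal generated by the $\{x_j,x_i\}$ contains $\{\mathcal A,\mathcal A\}$, so it has finite codimension. The ideal generated by their squares then has finite codimension too. Thus $\dim\Omega^1/W<\infty$.

Consequently there are $r,s$ with $\Omega_{r+1}\subset\Omega_r+W_s$. Multiplying by $\mathcal A_{k-r}$ gives
$$\Omega_{k+1}\subset\Omega_k+W_{k+s}\qquad(k\ge r).\tag{5}$$

**Induction on the degree.** Fix $e\ge\max(r,s+2)$, and let $L$ be the Lie algebra generated by $\mathcal A_{2e+2}$. Then $\delta(\Omega_{e+2})\subset L$.

Suppose that $\delta(\Omega_k)\subset L$ for some $k\ge e+2$. By (3), we have $\delta(a\beta_i(u,v))\in L$ whenever $u,v\in\mathcal A_{e+1}$ and $a,au,av\in\mathcal A_k$.

In (4), take $u=x_j$, $v=x_l$ and $p,q\in\mathcal A_e$, and multiply by any $a\in\mathcal A_{k-e-2}$. The preceding observation applies to all four terms on the right. The products $apq$ span $\mathcal A_{k+e-2}$, so $\delta(W_{k+e-2})\subset L$. By (5), $\delta(\Omega_{k+1})\subset L$.

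Thus $\{\mathcal A,\mathcal A\}\subset L$, and finitely many further generators give all of $\mathcal A$. ∎

In particular, when $\dim\mathcal A/\{\mathcal A,\mathcal A\}<\infty$, every set of Lie generators of $\mathcal A$ contains a finite one.

## 5. Character varieties: preliminaries and rank two

We use the following results of [G1, G2, GHJW]. For $SL_n$, the bracket of the traces of two transverse loops is
$$\{\operatorname{tr}\alpha,\operatorname{tr}\beta\}=\sum_{p\in\alpha\cap\beta}\epsilon_p\Big(\operatorname{tr}(\alpha_p\beta_p)-\tfrac1n\operatorname{tr}\alpha\operatorname{tr}\beta\Big),\tag{6}$$
where $\epsilon_p$ is the intersection sign. For $GL_n$ the second term is omitted. Traces of powers of a simple closed curve are complete; their flows are Goldman's twist flows. The irreducible characters with boundary monodromies in prescribed conjugacy classes form a symplectic manifold for this bracket.

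**Lemma 4.** *Let $X$ be a normal irreducible affine variety and $\pi:X\to\mathbb C^d$ a surjective morphism. Let $U$ be the complement of a hypersurface in $\mathbb C^d$. Suppose $\pi^{-1}(U)$ lies in $X_{\rm reg}$ and is a fibre bundle over $U$ with connected fibre $F$. If $H^1(F,\mathbb C)$ has no nonzero monodromy invariant, then $H^1(X_{\rm reg},\mathbb C)=0$.*

*Proof.* Let $q_j$ be the irreducible equations of the hypersurface. By the Leray sequence, $H^1(\pi^{-1}U,\mathbb C)$ is spanned by the classes $\pi^*d\log q_j$. The group $H^1(X_{\rm reg},\mathbb C)$ injects into it. Suppose $\sum c_j\pi^*d\log q_j$ is in the image.

By surjectivity, some component of the divisor $\{q_j\circ\pi=0\}$ dominates $\{q_j=0\}$. By normality, it meets $X_{\rm reg}$. A small loop around a general point of this component is contractible in $X_{\rm reg}$. The period on this loop is a nonzero constant times $c_j$, so $c_j=0$. ∎

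If $H^1(X_{\rm reg},\mathbb C)=0$, every symplectic field has a Hamiltonian on $X_{\rm reg}$. This function extends to $X$ by normality.

### Proof of Theorem C(I)

The variety $X$ is normal and irreducible of dimension $2d$. This is [W, Theorem 1.1] for $m>0$; see [BS] for $m=0$.

**Complete functions span $\mathbb C[X]$.** The ring is spanned by products of traces of pairwise disjoint simple closed curves [CM]. These products are complete by (6) and (F1). The same spanning set is used for $SU(2)$ in [DS].

**Finitely many of them generate.** We check that the locus where the bracket has rank $r$ has dimension at most $r$. Equivalently, $X$ has finitely many symplectic leaves.

Only finitely many conjugacy classes of $SL_2$ have a given trace. So the irreducible locus is a finite union of symplectic manifolds.

The reducible characters are $\chi+\chi^{-1}$, where the rank-one character $\chi$ ranges over finitely many cosets of $(\mathbb C^*)^{2g}$. At such a character, (6) becomes
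$$\tfrac12(\alpha\cdot\beta)\,(\chi(\alpha)-\chi(\alpha)^{-1})(\chi(\beta)-\chi(\beta)^{-1}).$$
So $\chi\mapsto\chi+\chi^{-1}$ is Poisson for the nondegenerate bracket $\{\chi(\alpha),\chi(\beta)\}=\frac12(\alpha\cdot\beta)\chi(\alpha)\chi(\beta)$ on each coset. This map is an immersion off the finite set $\chi^2=1$. Hence the rank is $2g$ on the reducible locus, apart from finitely many points. This proves the claim.

In particular, the bracket is nondegenerate on $X_{\rm reg}$, since there it could only degenerate along a divisor.

An affine Poisson variety with finitely many leaves has $\dim\mathbb C[X]/\{\mathbb C[X],\mathbb C[X]\}<\infty$ [ES]. So Theorem B applies.

**Symplectic fields are Hamiltonian.** For $(g,m)=(1,1)$, the variety is the Markov-type surface $x^2+y^2+z^2-xyz=\text{const}$, which also occurs for $(0,4)$. We may therefore exclude $(1,1)$.

Choose a pants decomposition $\gamma_1,\dots,\gamma_d$, and let $\pi=(t_1,\dots,t_d)$ with $t_i=\operatorname{tr}\gamma_i$. By the Fricke–Vogt theorem, characters of a pair of pants correspond bijectively to triples $(u,v,w)$ of boundary traces. They are irreducible exactly when
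$$u^2+v^2+w^2-uvw\ne4.$$

Every triple is realized with three nonscalar boundary monodromies. This is automatic in the irreducible case. In the reducible case, use triangular matrices with general off-diagonal entries. Nonscalar elements of $SL_2(\mathbb C)$ with equal trace are conjugate, so these representations can be glued. Thus $\pi$ is surjective.

Let $U$ be the set where all $t_i\ne\pm2$ and all pants are irreducible. It is the complement of a hypersurface, because each pair of pants has some $\gamma_i$ as exactly one of its boundary curves. Points over $U$ are irreducible with nonscalar boundary monodromies, so they are smooth.

Over $U$, a fibre consists of all gluings of fixed irreducible representations of the pants. The product of the centralizers of the $\rho(\gamma_i)$ is a torus $(\mathbb C^*)^d$. It acts transitively on the fibre with finite stabilizers. These complex Fenchel–Nielsen coordinates make $\pi$ a fibre bundle over $U$.

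A small loop around $t_i=2$ exchanges the eigenvalues of $\rho(\gamma_i)$, so it inverts the $i$-th factor of the torus. Hence $H^1(F,\mathbb C)$ has no nonzero invariant, and Lemma 4 applies. ∎

## 6. Proof of Theorem C(II)

Define $Y=Y_t$ like $Z$, with $GL_n$ in place of $SL_n$. The rank condition says that $ABA^{-1}B^{-1}$ is conjugate to $\operatorname{diag}(t,\dots,t,t^{1-n})$.

All such pairs are irreducible. Otherwise the commutator would equal $t\cdot\mathrm{id}$ on a nonzero subrepresentation or quotient, where its determinant is $1$. So $Y$ and $Z$ are smooth affine symplectic varieties. The variety $Y$ is connected [O].

### Step 1. $Z$ is connected and $H^1(Z,\mathbb C)=0$

Let $\pi:Z\to\mathbb C^{n-1}$ record the characteristic polynomial of $A$.

Given such a polynomial $p$, let $tA$ and $A'$ be the companion matrices of $t^np(z/t)$ and $p(z)$. Their difference has rank one. Both $A$ and $A'$ are cyclic with characteristic polynomial $p$, so $A'=B^{-1}AB$ for some $B\in SL_n$. Thus $\pi$ is surjective.

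Let $U$ be the set where the roots $\lambda_i$ of $p$ are distinct and $\lambda_i\ne t\lambda_j$ for all $i,j$. We use Levelt's theorem [BH, §3]: two invertible matrices with disjoint spectra and rank-one difference form an irreducible pair, simultaneously conjugate to their companion matrices.

Over $U$, it follows that the fibre is $\{B\in SL_n:B^{-1}AB=A'\}$. So $\pi^{-1}(U)\to U$ is a bundle of torsors under maximal tori. The monodromy on $H^1$ of the fibre is the standard $(n-1)$-dimensional representation of $S_n$, which has no nonzero invariant.

Since $Y=(Z\times(\mathbb C^*)^2)/\mu_n^2$ is connected, $\mu_n^2$ permutes the components of $Z$ transitively. It preserves the nonempty connected set $\pi^{-1}(U)$, so $Z$ is connected. Lemma 4 gives $H^1(Z,\mathbb C)=0$.

### Notation

By Procesi's theorem, $R=\mathbb C[Y]$ is generated by traces of words in $A^{\pm1},B^{\pm1}$. It is bigraded by the degrees in $A$ and $B$, compatibly with the bracket. Put
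$$P_k=\operatorname{tr}A^k,\qquad Q_k=\operatorname{tr}B^k,\qquad\tau_{a,b}=\operatorname{tr}A^aB^b,\qquad R^0=\mathbb C[P_k:k\in\mathbb Z].$$
With a suitable orientation, (6) says that on $Y$
$$\xi_{P_k}:(A,B)\mapsto(0,\,kBA^k),\qquad\xi_{Q_k}:(A,B)\mapsto(-kAB^k,\,0).$$
In particular, $\{P_a,Q_b\}=ab\,\tau_{a,b}$. For $f,g$ of bidegrees $(a,b)$ and $(a',b')$, formula (6) also gives
$$\{f|_Z,g|_Z\}_Z=\Big(\{f,g\}-\tfrac1n(ab'-a'b)fg\Big)\Big|_Z.\tag{7}$$

The Dehn twists $(A,B)\mapsto(A,BA)$ and $(A,B)\mapsto(AB,B)$ are Poisson automorphisms of $Y$ and $Z$. On bidegrees they generate $SL_2(\mathbb Z)$. Swapping $A$ and $B$, or inverting one of them, gives an anti-Poisson isomorphism $Y_t\to Y_{1/t}$. We call these last maps the *symmetries*.

The rank-one reordering in Step 2 is a standard device for Calogero–Moser spaces (cf. [AH1]). Steps 3 and 4 are modelled on the triangular decomposition of the elliptic Hall algebra [SV].

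### Step 2. The $\tau_{a,b}$ generate the commutative algebra $R$

The matrices
$$K=AB-tBA,\qquad N=B^{-1}AB-tA,\qquad N'=BNB^{-1}=A-tBAB^{-1}$$
have rank one. So $NVN=\operatorname{tr}(NV)N$ for every matrix $V$, and likewise for $K$ and $N'$. Expand
$$\det(z-A)=\det(z-tA)\,\big(1-\operatorname{tr}N(z-tA)^{-1}\big)$$
at $z=\infty$ and at $z=0$. This shows $\operatorname{tr}(NA^j)\in R^0$ for all $j\in\mathbb Z$. The same argument applies to $N'$. Using Cayley–Hamilton for negative $k$, we obtain
$$\begin{aligned}B^{-1}A^kB&\in\textstyle\sum R^0A^i+\sum R^0A^iNA^j,\\ BA^kB^{-1}&\in\textstyle\sum R^0A^i+\sum R^0A^iN'A^j.\end{aligned}\tag{8}$$

The *length* of a word is its number of letters $B^{\pm1}$. A word is *pure* if it does not contain both $B$ and $B^{-1}$.

*Reduction to pure words.* We show by induction on the length of $V$ that $\operatorname{tr}V$ and $\operatorname{tr}(NV)$ are polynomials in traces of pure words. Length zero was treated above.

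If $V$ is pure, it suffices to note that (8) gives
$$BA^kN\in\textstyle\sum R^0A^i(AB-tBA),\qquad NA^kB^{-1}\in\sum R^0(B^{-1}A-tAB^{-1})A^j.$$

If $V$ is not pure, a cyclic rotation of it contains a subword $B^{-1}A^kB$. So (8) reduces $\operatorname{tr}V$ to shorter words. Moreover, $V=V_1B^{\mp1}A^kB^{\pm1}V_2$. By (8), $\operatorname{tr}(NV)$ is an $R^0$-combination of terms
$$\operatorname{tr}(NV_1A^iV_2),\qquad\operatorname{tr}(NV_1A^i)\operatorname{tr}(NA^jV_2),\qquad\operatorname{tr}(NV_1A^iB)\operatorname{tr}(NB^{-1}A^jV_2).$$
All words here are shorter than $V$.

*Pure words.* By the symmetries, it suffices to treat words without $B^{-1}$. Consider those of bidegree $(a,p)$ with $p\geq1$, and induct on $p$. Write $\equiv$ for equality modulo the linear subspace $\mathbb C[\tau_{i,j}:i,j\in\mathbb Z]$.

Interchanging adjacent letters $A^{\pm1}$ and $B$ multiplies a word by a power of $t$ and adds an error term containing $K$. Let $V$ have bidegree $(a-1,p-1)$. When we reorder $V$ in $\operatorname{tr}(KV)$, the errors are multiples of
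$$\operatorname{tr}(KV_1KV_2)=\operatorname{tr}(KV_1)\operatorname{tr}(KV_2),$$
which are $\equiv0$ by induction. So $\operatorname{tr}(KV)$ is congruent to a power of $t$ times $\mu=\operatorname{tr}(KB^{p-1}A^{a-1})$.

Multiply the identity $AB^p-t^pB^pA=\sum_{j=0}^{p-1}t^jB^jKB^{p-1-j}$ by $A^{a-1}$ and take traces:
$$(1-t^p)\tau_{a,p}\equiv\Big(\sum_{j=0}^{p-1}t^{ja}\Big)\mu .$$
The sum is nonzero because $t$ is not a root of unity. So $\mu\equiv0$, and all $\operatorname{tr}(KV)\equiv0$. Reordering any word of bidegree $(a,p)$ now shows that its trace is $\equiv0$.

### Step 3. $P_{\pm1}$ and $Q_{\pm1}$ generate the Poisson algebra $R$

For $m\ge1$, the Poisson algebra they generate contains $\tau_{m,1}=\xi_{P_1}^mQ_1$. It therefore contains
$$\theta_m=\{Q_{-1},\tau_{m,1}\}=\sum_{i=0}^{m-1}\operatorname{tr}\big(A^{m-i}(tA+N)^i\big).$$
Put $\nu_j=\operatorname{tr}(NA^{j-1})$. For $0\le i\le m$,
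$$\operatorname{tr}\big(A^{m-i}(tA+N)^i\big)\in t^iP_m+it^{i-1}\nu_m+\mathbb C[\nu_1,\dots,\nu_{m-1}].$$
For $i=m$ the left side is $P_m$. So, by induction on $m$,
$$\nu_m\in\frac{1-t^m}{mt^{m-1}}P_m+\mathbb C[P_1,\dots,P_{m-1}].$$
Hence $\theta_m\in c_mP_m+\mathbb C[P_1,\dots,P_{m-1}]$, where
$$c_m=\frac1m\sum_{i=0}^{m-1}\big((m-i)t^i+it^{i-m}\big)=\frac{(1+t+\dots+t^{m-1})^2}{mt^{m-1}}\ne0 .$$
So this Poisson algebra contains every $P_m$ with $m>0$. By the symmetries it contains all $P_a$ and $Q_b$, hence all $\tau_{a,b}$. By Step 2 it equals $R$.

### Step 4. A triangular decomposition

Let $R^\pm$ be the unital Poisson algebra generated by the $\tau_{k,\pm1}$, $k\in\mathbb Z$. Let $R_p^\pm$ be its part of $B$-degree $\pm p$. The operator $D_k=\xi_{P_k}$ satisfies $D_k\tau_{l,\pm1}=\pm k\,\tau_{l+k,\pm1}$, so it preserves $R_p^\pm$.

Put $F_s=\sum_{p+q\le s}R_p^+R^0R_q^-$, so that $F_sF_{s'}\subset F_{s+s'}$. We claim that
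$$\{R_p^+,R_q^-\}\subset F_{p+q-2}\qquad(p,q\ge1).\tag{9}$$

For $p=q=1$, a twist $B\mapsto BA^l$ reduces the claim to $\{Q_{-1},\tau_{k,1}\}\in R^0$. This bracket is a combination of traces $\operatorname{tr}(A^iB^{-1}A^jB)$, which lie in $R^0$ by (8).

Suppose (9) holds for $p+q<s$. The Leibniz rule then gives $\{F_i,F_j\}\subset F_{i+j}$ for $i+j<s$. Let $p+q=s$ with $p\ge2$; the case $q\geq 2$ is the same. The space $R_p^+$ is spanned by elements $uv$ and $\{u,v\}$, where $u,v\in R^+$ have smaller positive degrees. For $w\in R_q^-$, both
$$\{uv,w\}=u\{v,w\}+v\{u,w\},\qquad\{\{u,v\},w\}=\{u,\{v,w\}\}-\{v,\{u,w\}\}$$
lie in $F_{s-2}$. This proves (9).

Thus $\bigcup F_s$ is a Poisson algebra, and it equals $R$ by Step 3. The part of $R$ of $B$-degree zero is therefore the union of the spaces
$$G_p=\sum_{j\le p}R_j^+R^0R_j^-.$$

### Step 5. Complete functions span $\mathbb C[Z]$ modulo brackets

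Fix $p\ge1$. Grade
$$\mathcal V=R_p^+\otimes\mathbb C[T_k:k\in\mathbb Z\setminus\{0\}]$$
by $A$-degree, with $\deg T_k=k$. Let $\operatorname{ev}:\mathcal V\to R_p^+R^0$ be the surjection given by $T_k\mapsto P_k$. The operator
$$\mathcal D=\sum_k D_k\otimes\partial/\partial T_k$$
preserves the grading and is locally nilpotent.

*Claim: $\mathcal D-c$ is surjective for every $c\in\mathbb C$.*

For $c\ne0$ this follows from local nilpotence. Let $c=0$. The space $R_p^+$ is spanned by elements $\Phi(\tau_{k_1,1},\dots,\tau_{k_p,1})$, where $\Phi$ is a multilinear Poisson monomial. For each $\Phi$, consider the linear map on Laurent polynomials
$$w_1^{k_1}\cdots w_p^{k_p}\longmapsto\Phi(\tau_{k_1,1},\dots,\tau_{k_p,1}).$$
It intertwines multiplication by $k\sum_iw_i^k$ with $D_k$.

By Newton's identities, $1=\prod w_i\cdot\prod w_i^{-1}$ is a polynomial without constant term in the power sums $\sum_iw_i^k$, $k\ne0$. So on $R_p^+$ there is a finite identity $\sum E_kD_k=1$, where each $E_k$ is a polynomial in the commuting operators $D_l$.

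The operator $\mathcal S=\sum E_k\otimes T_k$ satisfies $[\mathcal D,\mathcal S]=1$. Therefore
$$v=\mathcal D\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,\mathcal S^{j+1}\mathcal D^jv\qquad(v\in\mathcal V).$$
The sum is finite, and the claim follows.

Now let $g\otimes F\in\mathcal V$ have homogeneous factors and total $A$-degree $s$. Let $g'\in R_p^-$ have $A$-degree $a$. By (7),
$$\{g'F(P)|_Z,\ g|_Z\}_Z=\Big(g'\cdot\operatorname{ev}\big((\mathcal D-c)(g\otimes F)\big)+F(P)\{g',g\}\Big)\Big|_Z,\qquad c=\frac{p(s+a)}n .$$
The last term lies in $G_{p-1}$ by (9). The constant $c$ depends only on $p$, $s$ and $a$. Applying the claim in each degree $s$ gives
$$G_p|_Z\subset\{\mathbb C[Z],\mathbb C[Z]\}_Z+G_{p-1}|_Z .$$

By induction, every function of $B$-degree zero agrees on $Z$, modulo brackets, with an element of $G_0|_Z=R^0|_Z$. These elements are complete by (F1). Dehn twists move any bidegree to one of the form $(a,0)$, and they preserve brackets and completeness. This proves Step 5.

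### Conclusion

By Step 2 and (7), the complete functions $P_a|_Z$ and $Q_b|_Z$ generate $\mathbb C[Z]$ as a Poisson algebra. Step 5 and (F3) give the cohomological condition of Theorem A. So complete functions generate $\mathbb C[Z]$ as a Lie algebra.

The space $H^{2n-2}(Z,\mathbb C)$ is finite-dimensional, so finitely many suffice by (F3) and Theorem B. By Step 1, all symplectic fields are Hamiltonian. ∎

## 7. Proof of Theorem D

The bracket on $M$ is given by $\{x,y\}=xy+2z-a_3$ and its cyclic permutations. The functions $x,y,z,x^2$ are complete [A]. Let $L$ be the Lie algebra generated by $1,x,y,z,x^2$, and let $\mathcal A_k$ be the span of the monomials of degree at most $k$.

The brackets of the coordinates give $xy,yz,zx\in L$. Modulo $\mathcal A_1$,
$$\{x,yz\}\equiv2z^2-2y^2,\qquad\{y,zx\}\equiv2x^2-2z^2 .$$
So $\mathcal A_2\subset L$.

Suppose $\mathcal A_k\subset L$ with $k\ge2$, and compute modulo $\mathcal A_k$. Since $xyz\in\mathcal A_2$, it suffices to produce the monomials of degree $k+1$ in at most two variables.

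For $i+j=k+1$ with $i,j\ge1$, we have $\{x^i,y^j\}\equiv ij\,x^iy^j$, and likewise for the other pairs. So $L$ contains all such monomials in exactly two variables. By the equation of $M$,
$$\begin{aligned}\{y,x^kz\}&\equiv(1-k)x^kyz-2kx^{k-1}z^2+2x^{k+1}\\&\equiv(k+1)x^{k+1}+(k-1)x^{k-1}y^2-(k+1)x^{k-1}z^2 .\end{aligned}$$
Hence $x^{k+1}\in L$, and cyclically $y^{k+1},z^{k+1}\in L$. Thus $L=\mathbb C[M]$.

If $M$ is smooth, it is a smooth projective cubic minus a triangle of lines, so $\chi(M)=9-3=6$. Section 5 gives $b_1(M)=0$. Since $M$ is affine, $b_2(M)=5$.

The symplectic fields form the Lie algebra $\mathcal O(M)/\mathbb C$. By (F3), it maps continuously onto the abelian Lie algebra $H^2(M,\mathbb C)/\mathbb C[\omega]$, which has dimension at least $4$. Generators of a dense Lie subalgebra must span this quotient, so there are at least four of them. ∎
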